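\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nothing}[theorem]{}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrH}{\mathscr{H}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
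\newcommand{\Res}{\mathrm{Res}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Defres}{\mathrm{Defres}}

\title{Coherent characters and orthogonal units\\ of the endopermutation source ring\footnote{{\bf MR Subject Classification:} 20C20, 20C15, 19A22. {\bf Keywords:} Endopermutation source, trivial source ring, Green ring, Dade group, orthogonal units}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Boltje and Carman described the trivial source ring of a finite group $G$ by coherent tuples of characters and determined its orthogonal units. We extend both results to the ring of all modules with endopermutation source, over an arbitrary $p$-modular system. For odd $p$ this is a ring of coherent character tuples indexed by $p$-subgroups and elements of their Dade groups; for $p=2$ the corresponding statement is false. For every $p$ its orthogonal unit group is an extension of the fusion-stable relative syzygies in the Dade group by the group of Boltje and Carman, and we determine the extension. It splits if and only if $p=2$ or $G$ has no real element of order $p$. If $G$ has cyclic Sylow $p$-subgroups, this gives all orthogonal units of the Green ring in characteristic $p$. In all other cases the orthogonal unit group of the Green ring is not finitely generated.
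\end{abstract}

\section{Introduction}

In what follows, $G$ is a finite group, $p$ is a prime, and $(K,\calO,F)$ is a $p$-modular system, with no assumption on roots of unity. We choose a Sylow $p$-subgroup $S$ of $G$ and set $\calF:=\calF_S(G)$. For $k\in\{\calO,F\}$ we consider the rings
\[
 T(kG)\subseteq E(kG)\subseteq A(kG).
\]
Here $A(kG)$ is the Green ring of finitely generated $k$-free $kG$-modules, $T(kG)$ is the trivial source ring, and $E(kG)$ is spanned by the indecomposable modules with endopermutation source. Each of them carries the involution $-^\circ$ given by $k$-duals, and $\OO(-)$ denotes its group of {\em orthogonal units}, the elements $u$ with $uu^\circ=1$.

\smallskip
Boltje and Carman proved two theorems on the ring $T(\calO G)\cong T(FG)$. By \cite[Theorem~A]{BC}, the characters of the Brauer constructions define an isomorphism $\beta^T_G$ from this ring onto the ring of $G$-fixed tuples $(\chi_P)$, indexed by the set $\scrS_p(G)$ of $p$-subgroups of $G$, of virtual characters $\chi_P\in R(K[N_G(P)/P])$ with
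\[
 \text{(C)}\qquad \chi_P(xP)=\chi_Q(xQ)\quad\text{for $x\in N_G(P)$ and $Q=P\langle x_p\rangle$.}
\]
By \cite[Theorem~C]{BC},
\begin{equation}\label{eqn BC}
 \OO(T(FG))\cong B(\calF)^\times\times\scrH(G),
\end{equation}
where $B(\calF)$ is the Burnside ring of $\calF$ and $\scrH(G)$ is the group of $G$-fixed tuples of homomorphisms $\varphi_P\colon N_G(P)/P\to F^\times$ satisfying (C). Since then, McHugh \cite{McHugh} has refined the first theorem for blocks. Miller \cite{Miller} and Mazza and Miller \cite{MM} have compared $\OO(T(FG))$ with the group of endotrivial complexes, and the factor $B(\calF)^\times$ has been studied further in \cite{ZL}.

\smallskip
Those results concern the ring $T$. We extend both theorems to the ring $E$, whose modules include the simple modules of $p$-solvable groups and of nilpotent blocks in characteristic $p$. Unlike $T(FG)$, the ring $E(FG)$ has infinite rank as soon as $S$ is not cyclic. Let $D(P)$ be the Dade group of a $p$-group $P$ over an algebraic closure of $F$. For $P\in\scrS_p(G)$ and $v\in D(P)$ let $N_G(P,v)$ be the stabilizer of $v$ in $N_G(P)$.

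\bigskip\noindent
{\bf Theorem A}\quad{\it Let $p$ be odd. The map $\beta_G^T$, placed in the components with $v=0$, extends to an injective additive map
\[
 \beta_G\colon E(FG)\to\Bigl(\bigoplus_{P\in\scrS_p(G)}\ \bigoplus_{v\in D(P)}R\bigl(K[N_G(P,v)/P]\bigr)\Bigr)^G .
\]
A tuple $(\chi_{P,v})$ in the codomain lies in the image if and only if
\[
 \text{\rm (C$'$)}\qquad \chi_{P,v}(xP)=\sum_w\chi_{Q,w}(xQ)\quad\text{for $x\in N_G(P,v)$ and $Q=P\langle x_p\rangle$,}
\]
where $w$ runs through the $x$-stable elements of $D(Q)$ that restrict to $v$. The multiplication of $E(FG)$ corresponds to
\begin{equation}\label{eqn product}
 (\chi\chi')_{P,v}(xP)=\sum_{v_1+v_2=v}\zeta_{v_1,v_2}(x)\,\chi_{P,v_1}(xP)\,\chi'_{P,v_2}(xP),
\end{equation}
where $v_1,v_2\in D(P)$ are $x$-stable and $\zeta_{v_1,v_2}(x)$ is the $(p-1)$-th root of unity defined in \ref{noth normalized}.}

\bigskip
Theorem~A is proved in Section~\ref{sec A}. It fails for $p=2$, already for the cyclic group of order $4$, see Remark~\ref{rem p=2}. The remaining theorems cover all primes.

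\smallskip
For a non-empty finite $G$-set $X$, let $\Delta(X)$ be the kernel of the augmentation map $FX\to F$. We will see that
\[
 \omega_X:=[FX]-[\Delta(X)]
\]
is an orthogonal unit of $E(FG)$. Let $D^\Omega(S)\le D(S)$ be the subgroup generated by the relative syzygies, and let $D^\Omega(S)^\calF$ be its subgroup of $\calF$-stable elements. We write $r$ for the number of conjugacy classes of non-cyclic $p$-subgroups of $G$.

\bigskip\noindent
{\bf Theorem B}\quad{\it
{\rm (a)} There is an exact sequence
\begin{equation}\label{eqn ses}
 1\to\OO(T(FG))\to\OO(E(FG))\xrightarrow{\ \delta\ }D^\Omega(S)^\calF\to0 .
\end{equation}
The group $\OO(E(FG))$ is generated by $\OO(T(FG))$ and the units $\omega_X$. It is finitely generated of rank $r$ and contains every unit of finite order of $E(FG)$.

\smallskip
{\rm (b)} One has $\OO(E(\calO G))\cong\Hom(G,\calO^\times)_p\times\OO(E(FG))$, where the first factor consists of the homomorphisms of $p$-power order.}

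\bigskip
For odd $p$ one has $D^\Omega(S)=D(S)$, so every stable element of the Dade group comes from a unit. For $p=2$, no element outside $D^\Omega(S)$ does.

\smallskip
To describe the extension (\ref{eqn ses}) we need some particular elements of $\scrH(G)$. If $x\in G$ stabilizes a set $\scrC$ of non-trivial cyclic $p$-subgroups, then $x$ acts by conjugation on the $\FF_p$-space $\bigoplus_{C\in\scrC}C/C^p$ through a monomial matrix. Let $\nu(\scrC,x)\in\FF_p^\times$ be the product of the non-zero entries of this matrix. For a non-trivial cyclic $p$-subgroup $C$ of $G$, let $\nu_C\in\scrH(G)$ be the tuple whose $P$-component is $\nu(\scrC,-)$, where $\scrC$ is the set of $G$-conjugates of $C$ contained in $P$.

\bigskip\noindent
{\bf Theorem C}\quad{\it
{\rm (a)} If $p=2$, then the sequence (\ref{eqn ses}) splits and
\[
 \OO(E(FG))\cong B(\calF)^\times\times\scrH(G)\times D^\Omega(S)^\calF .
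\]

{\rm (b)} Let $p$ be odd and let $C_1,\ldots,C_c$ represent the conjugacy classes of non-trivial cyclic $p$-subgroups of $G$. Then
\[
 \OO(E(FG))\cong\{\pm1\}\times\widehat{\scrH}(G)\times\ZZ^r,
\]
where $\widehat{\scrH}(G)$ is the abelian group obtained from $\scrH(G)$ by adjoining generators $y_1,\ldots,y_c$ subject only to the relations $y_i^2=\nu_{C_i}$. The sequence (\ref{eqn ses}) splits if and only if no element of order $p$ of $G$ is conjugate to its inverse.}

\bigskip
Theorems B and C are proved in Section~\ref{sec units}. One may ask whether they already account for all orthogonal units of the Green ring. Our last theorem answers this for every group.

\bigskip\noindent
{\bf Theorem D}\quad{\it
{\rm (a)} If $S$ is cyclic of order $p^n$ and $e:=[N_G(S):C_G(S)]$, then
\[
 \OO(A(FG))=\OO(E(FG))\cong\{\pm1\}\times\Hom(G,F^\times)\times(\ZZ/2e\ZZ)^n .
\]

{\rm (b)} If $S$ is not cyclic, then $\OO(A(FG))/\OO(E(FG))$ is not finitely generated.}

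\bigskip
The proof is given in Sections~\ref{sec Green} and~\ref{sec examples}. We do not determine $\OO(A(FG))$ in case (b).

\smallskip
Our proofs use the two theorems of Boltje and Carman and the classification of endopermutation modules. The closest earlier work on the side of the Dade group concerns Lassueur's Dade group of a finite group \cite{Lassueur} and the homomorphism from superclass functions into it, due to Bouc \cite{Bouc2004} for $p$-groups and to Gelvin and Yal\c{c}\i n \cite{GY} in general. There one discards all modules whose vertices are not Sylow subgroups. In Section~\ref{sec syzygies} we lift this homomorphism to the unit group of $E(kG)$, and in Section~\ref{sec BS} we compute the lift on Borel--Smith functions for odd $p$.

\bigskip
{\bf Notation}\quad Modules over $kG$ are finitely generated and $k$-free, and $\otimes$ is taken over $k$. A {\em constituent} of $a\in A(kG)$ is an indecomposable module with non-zero coefficient in $a$. The module of rank one afforded by a homomorphism $\lambda$ is written $k_\lambda$. We write $x=x_px_{p'}$ for the decomposition of a group element into its $p$-part and $p'$-part, and $Q^g=g^{-1}Qg$, ${}^gQ=gQg^{-1}$. A hat on a root of unity in characteristic $p$ denotes its lift of the same order to characteristic $0$. A group is {\em hypoelementary} if it has a normal Sylow $p$-subgroup with cyclic quotient.

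\section{Preliminaries}

\begin{nothing}\label{noth prel}
(a) A module $V$ for a $p$-group is an {\em endopermutation module} if $V\otimes V^\circ$ is a permutation module. This property passes to direct summands, restrictions, duals and tensor products. The group $E(kG)$ is spanned by the direct summands of the modules $\Ind_P^G(V)$, with $P\in\scrS_p(G)$ and $V$ an endopermutation $kP$-module. By the Mackey formula it is a subring of $A(kG)$, and it is preserved by restriction, induction, inflation and duality.

\smallskip
(b) Choose a complete discrete valuation ring $\tilde\calO\supseteq\calO$ with the same uniformizer whose residue field $\tilde F$ is an algebraic closure of $F$. Let $\tilde k\in\{\tilde\calO,\tilde F\}$ correspond to $k$. If $M\not\cong N$ are indecomposable $kG$-modules, then all composites $M\to N\to M$ lie in the radical of $\End_{kG}(M)$, which remains inside the radical after extending scalars. So $\tilde k\otimes M$ and $\tilde k\otimes N$ have no common summand. Hence $A(kG)\to A(\tilde kG)$ is injective, and $T(kG)$ is the preimage of $T(\tilde kG)$.
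\end{nothing}

In the rest of this section $F$ is algebraically closed. For arbitrary $F$, the invariants introduced here are always understood to be taken after the scalar extension in \ref{noth prel}(b).

\begin{nothing}\label{noth Dade}
(a) We recall Dade's theory from \cite[\S\S28--30]{Thevenaz}. An endopermutation $kP$-module $V$ is {\em capped} if it has an indecomposable summand with vertex $P$. This summand, the {\em cap} of $V$, is unique up to isomorphism and has rank prime to $p$. Restrictions and tensor products of capped modules are capped. Capped modules with isomorphic caps define the same element of the Dade group $D_k(P)$, whose addition is induced by $\otimes$. Those with trivial cap are permutation modules. We have $D(P)=D_F(P)$. By Green's indecomposability theorem, every indecomposable $kP$-module with endopermutation source is induced from its source. An indecomposable endopermutation $\calO P$-module has indecomposable reduction.

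\smallskip
(b) Let $I(G)\subseteq A(kG)$ be the span of the indecomposable modules of rank divisible by $p$. By \cite{BensonCarlson}, and \cite{AC} for lattices, $I(G)$ is an ideal. Moreover, for indecomposable $M$ and $N$, the multiplicity of $k$ as a summand of $M\otimes N^\circ$ is $1$ if $M\cong N$ has rank prime to $p$, and is $0$ otherwise. Thus the coefficient of $[k]$ in $ab^\circ$ is a positive definite form on $A(kG)/I(G)$, and the indecomposable modules of rank prime to $p$ are an orthonormal basis.

\smallskip
(c) Let $u\in\OO(A(kG))$ and $H\le G$. By (b) there are a unique sign $\epsilon_H(u)$ and a unique indecomposable $kH$-module $M_H(u)$ of rank prime to $p$ with
\[
 \res^G_H(u)\equiv\epsilon_H(u)[M_H(u)]\pmod{I(H)} .
\]
The map $\epsilon_H$ is a homomorphism, and $M_H(uu')$ is a summand of $M_H(u)\otimes M_H(u')$. If $u\in\OO(T(FG))$, then $\beta^T_G(u)=(\epsilon_P(u)\varphi_P)$ with linear characters $\varphi_P$. The factor $\scrH(G)$ in (\ref{eqn BC}) consists of the units with $\epsilon_P(u)=1$ for all $P\in\scrS_p(G)$, see \cite[Section~4]{BC}. We regard $\scrH(G)$ as a subgroup of $\OO(T(FG))$ in this way.
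\end{nothing}

Let $J(H)$ be the $\QQ$-span in $\QQ\otimes A(kH)$ of the modules induced from proper subgroups of $H$. It is an ideal. The next two lemmas are forms of Conlon's induction theory \cite{Conlon}.

\begin{lemma}\label{lem hypo}
Let $H$ be hypoelementary with Sylow $p$-subgroup $P$, and let $M$ be an indecomposable $kH$-module with vertex $Q$ and source $V$.

{\rm (a)} If $Q=P$, then $M$ is induced from an extension of $V$ to its stabilizer in $H$.

{\rm (b)} If $Q<P$, then $[M]\in J(H)$.
\end{lemma}

\begin{proof}
Write the stabilizer of $V$ in $N_H(Q)$ as $N=(N\cap P)\langle s\rangle$ with a $p'$-element $s$. Since $Q\langle s\rangle/Q$ is a cyclic $p'$-group, $\Ind_Q^{Q\langle s\rangle}(V)$ is a direct sum of extensions $V'$ of $V$. Each $\Ind_{Q\langle s\rangle}^N(V')$ is indecomposable, because its restriction to $N\cap P$ is $\Ind_Q^{N\cap P}(V)$. By Clifford theory it remains indecomposable on induction to $N_H(Q)$. By the Green correspondence, some $\Ind_{Q\langle s\rangle}^H(V')$ is therefore the direct sum of $M$ and modules with smaller vertices, and the latter are absent if $Q=P$. This proves (a). Part (b) follows by induction on $|Q|$.
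\end{proof}

\begin{lemma}\label{lem detection}
Let $\scrA$ stand for $0$, $T$ or $E$, and let $a\in A(kG)$. If $\res^G_H(a)\in\scrA(kH)+J(H)$ for all hypoelementary $H\le G$, then $a\in\scrA(kG)$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Let $e_G$ be the idempotent of the rational Burnside algebra with mark $1$ at $G$ and mark $0$ at all proper subgroups. It annihilates $J(G)$. The element $1-e_G$ is a rational combination of the $[G/H]$ with $H<G$, so $(1-e_G)a\in\QQ\otimes\scrA(kG)$ by induction. If $G$ is hypoelementary, the hypothesis gives $e_Ga\in\QQ\otimes\scrA(kG)$. Otherwise $e_Ga=0$, since a virtual permutation module is determined by its marks at hypoelementary subgroups. Finally, $\scrA(kG)$ is spanned by part of a basis of $A(kG)$, so $a\in\scrA(kG)$.
\end{proof}

\begin{lemma}\label{lem caps}
Let $u\in\OO(A(kG))$. Assume that $u\in E(kG)$, or that $k=F$ and $S$ is cyclic. If $H\le G$ is hypoelementary with Sylow $p$-subgroup $P$, then $\Res^H_P(M_H(u))\cong M_P(u)$ and $\res^G_H(u)\equiv\epsilon_H(u)[M_H(u)]$ modulo $J(H)$.
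\end{lemma}

\begin{proof}
The sources of all constituents of $\res^G_H(u)$ have rank prime to $p$. In the cyclic case this holds because a Jordan block of size divisible by $p$ is induced from the maximal subgroup. By Lemma~\ref{lem hypo}(a), the constituents other than $M_H(u)$ have vertices smaller than $P$. So they lie in $J(H)$ and restrict into $I(P)$. The module $M_H(u)$ has vertex $P$, and its restriction to $P$ is a sum of conjugates of its source. By \ref{noth Dade}(c), this sum consists of $M_P(u)$ alone.
\end{proof}

For $u\in\OO(E(kG))$ and $P\in\scrS_p(G)$, let $\delta_P(u)\in D_k(P)$ be the class of $M_P(u)$. We set $\delta:=\delta_S$.

\begin{proposition}\label{prop delta}
The maps $\delta_P$ are homomorphisms which commute with conjugation and restriction. In particular, $\delta$ takes values in the $\calF$-stable elements of $D_k(S)$. Its kernel is $\OO(T(kG))$.
\end{proposition}

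\begin{proof}
Multiplicativity and compatibility with conjugation follow from \ref{noth Dade}(c). Let $Q<P$ have index $p$ and let $W$ be the cap of $\Res^P_Q(M_P(u))$. Then $W$ is $P$-stable, and comparing ranks shows that its multiplicity in $\Res^P_Q(M_P(u))$ is prime to $p$. Every other constituent of $\res^G_P(u)$ is induced from a maximal subgroup of $P$. By the Mackey formula, its restriction to $Q$ contains $W$ with multiplicity divisible by $p$. So $W$ is a constituent of $\res^G_Q(u)$, and $W\cong M_Q(u)$.

If $\delta(u)=0$, then all $M_P(u)$ are trivial, and $u\in T(kG)$ by Lemmas~\ref{lem caps} and~\ref{lem detection}. The converse is clear.
\end{proof}

By \ref{noth prel}(b), Proposition~\ref{prop delta} holds for arbitrary $F$.

\section{Relative syzygies as orthogonal units}\label{sec syzygies}

We use Okuyama's projectivity relative to a module, see \cite[\S8]{Carlson}. Let $U\ne0$ be a $kG$-module. A module is {\em $U$-projective} if it is a summand of some $U\otimes N$. A short exact sequence is {\em $U$-split} if it splits after tensoring with $U$. As $U$ is a summand of $U\otimes U^\circ\otimes U$, both notions are unchanged when $U$ is replaced by $U^\circ$. By adjunction, maps from $U$-projective modules lift along $U$-split epimorphisms.

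\begin{lemma}\label{lem omega}
There is a unit $\omega_U\in\OO(A(kG))$ such that $[L]-[N]=\omega_U[M]$ for every $U$-split sequence $0\to N\to L\to M\to0$ in which $L$ is $U$-projective. In particular, $\omega_U[M]=[M]$ if $M$ is $U$-projective.
\end{lemma}

\begin{proof}
The evaluation map gives a $U$-split sequence $0\to N_0\to L_0\to k\to0$ with $L_0=U\otimes U^\circ$. Set $\omega_U:=[L_0]-[N_0]$. Tensoring this sequence with $M$ and applying Schanuel's lemma gives the formula. The formula for the dual sequence $0\to k\to L_0^\circ\to N_0^\circ\to0$ reads $\omega_U[N_0^\circ]=[L_0^\circ]-1$. Since $\omega_U[L_0^\circ]=[L_0^\circ]$, we get $\omega_U\omega_U^\circ=1$.
\end{proof}

\begin{nothing}
Let $X$ be a non-empty finite $G$-set. The sequence $0\to\Delta(X)\to kX\to k\to0$ is $kX$-split, so $\omega_X:=[kX]-[\Delta(X)]$ equals $\omega_{kX}$. It lies in $E(kG)$, since $\Res^G_S(\Delta(X))$ is an endopermutation module \cite{Alperin}.

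Let $\CF(G)$ be the group of conjugation invariant functions $\scrS_p(G)\to\ZZ$. Define $\iota_X\in\CF(G)$ by $\iota_X(P)=1$ if $X^P\ne\emptyset$, and $\iota_X(P)=0$ otherwise. By triangularity, the $\iota_{G/P}$, with $P\in\scrS_p(G)$ taken up to conjugacy, form a basis of $\CF(G)$. Likewise, the functions supported on a set closed under conjugation and subgroups are spanned by the $\iota_{G/P}$ with $P$ in that set. For a group homomorphism $\alpha\colon G'\to G$ and $f\in\CF(G)$ we set $(\alpha^*f)(Q):=f(\alpha(Q))$.
\end{nothing}

\begin{proposition}\label{prop omega}
There is a homomorphism $\omega=\omega_G\colon\CF(G)\to\OO(E(kG))$ with $\omega(\iota_X)=\omega_X$ for all non-empty finite $G$-sets $X$. It commutes with restriction along all group homomorphisms, it is trivial on constant functions, and
\begin{equation}\label{eqn signs}
 \epsilon_P(\omega(f))=(-1)^{f(P)-f(1)}\quad\text{for all $P\in\scrS_p(G)$.}
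\end{equation}
\end{proposition}

\begin{proof}
If $\iota_X=\iota_Y$, then $kX$ is $kY$-projective and vice versa, so $\omega_X=\omega_Y$ by Lemma~\ref{lem omega}. Next we lift a relation of Bouc \cite{Bouc2000} by showing that, for all $X$ and $Y$,
\begin{equation}\label{eqn union}
 \omega_{X\times Y}\,\omega_{X\sqcup Y}=\omega_X\,\omega_Y .
\end{equation}
The map $(x,y)\mapsto x-y$ yields an exact sequence
\[
 0\to\Delta(X)\otimes\Delta(Y)\to k[X\times Y]\to\Delta(X\sqcup Y)\to0 .
\]
Over the stabilizer of $(x_0,y_0)$ it has the section given by $x-y_0\mapsto(x,y_0)$ and $y_0-y\mapsto(x_0,y)-(x_0,y_0)$. So it is $k[X\times Y]$-split. The same holds for $0\to kX\otimes\Delta(Y)\to k[X\times Y]\to kX\to0$. Lemma~\ref{lem omega} gives
\[
 \omega_{X\times Y}[\Delta(X\sqcup Y)]=[kX][kY]-[\Delta(X)][\Delta(Y)],\qquad \omega_{X\times Y}[kX]=[kX]\,\omega_Y,
\]
and symmetrically $\omega_{X\times Y}[kY]=[kY]\,\omega_X$. These three equations imply (\ref{eqn union}).

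Define $\omega$ on the basis by $\omega(\iota_{G/P}):=\omega_{G/P}$. We prove $\omega(\iota_X)=\omega_X$ by induction on the support of $\iota_X$. Let $P_1,\ldots,P_n$ represent the classes of its maximal elements. If $n=1$, then $\iota_X=\iota_{G/P_1}$. Otherwise put $X_1=G/P_1$ and $X_2=\bigsqcup_{i>1}G/P_i$. Then $\iota_X=\iota_{X_1\sqcup X_2}=\iota_{X_1}+\iota_{X_2}-\iota_{X_1\times X_2}$, the last three functions have smaller support, and (\ref{eqn union}) applies.

The other assertions need only be checked on the functions $\iota_X$. For (\ref{eqn signs}), note that $\res^G_P(\omega_X)$ is $1$ if $X^P\ne\emptyset$, and is congruent to $-[\Delta(X)]$ modulo $I(P)$ otherwise.
\end{proof}

\begin{nothing}
From now on $k=F$ in this section. For a $p$-group $P$, the composite $\Psi_P:=\delta_P\circ\omega_P\colon\CF(P)\to D(P)$ is Bouc's homomorphism \cite{Bouc2004}, and its image is $D^\Omega(P)$. We also write $\Psi_P(f)$ when $f$ is defined on a group containing $P$. The group $\CF_b(G)$ of {\em Borel--Smith functions} consists of the $f\in\CF(G)$ which satisfy the following conditions for all $Q\trianglelefteq L\in\scrS_p(G)$.

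\smallskip
(i) If $L/Q$ is elementary abelian of order $p^2$, then $f(Q)+pf(L)=\sum_{Q<Z<L}f(Z)$.

(ii) If $p$ is odd and $|L/Q|=p$, then $f(Q)\equiv f(L)\pmod 2$.

(iii) If $L/Q$ is cyclic of order $4$, respectively quaternion of order $8$, and $Z/Q$ is its subgroup of order $2$, then $f(Q)-f(Z)$ is divisible by $2$, respectively $4$.

\smallskip\noindent
We write $\CF_\ell(G)$ for the group of functions satisfying (i). For $L\le P$, induction $\CF(L)\to\CF(P)$ is given by $\ind_L^P(f)(Q)=\sum_{x\in Q\backslash P/L}f(Q^x\cap L)$. The rule $[P/L]\cdot f=\ind_L^P(f|_L)$ makes $\CF(P)$ a module over the Burnside ring $B(P)$, namely the dual of the regular module.
\end{nothing}

The following is what we need from the classification of endopermutation modules.

\begin{theorem}[\cite{Bouc2006,BY,CT}]\label{thm class}
Let $P$ be a $p$-group.

{\rm (a)} The kernel of $\Psi_P$ is $\CF_b(P)$. Restriction, induction and inflation between $p$-groups preserve Borel--Smith functions.

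{\rm (b)} If $p$ is odd, then $D(P)=D^\Omega(P)$.

{\rm (c)} If $p=2$ and $v\in D(P)\smallsetminus D^\Omega(P)$, then there are a generalized quaternion section $L/Q$ of $P$, of order $q\ge8$ say, and an endotrivial $\tilde F[L/Q]$-module $\eta$ of dimension $q/2\pm1$, such that $\Defres^P_{L/Q}(v)\in[\eta]+D^\Omega(L/Q)$.
\end{theorem}

Part (a) is \cite[Theorem~1.2 and Proposition~3.7]{BY}, and (b) is \cite[Theorem~7.7]{Bouc2006}. Part (c) is read off as follows. By \cite[Theorems~7.7 and~8.2]{Bouc2006}, $v$ is congruent modulo $D^\Omega(P)$ to a torsion element $t$. This element is a sum of classes obtained by inflation and tensor induction from torsion endotrivial classes $t_Q$ of the sections $N_P(Q)/Q$ of a genetic basis, where $t_Q$ is the faithful part of $\Defres^P_{N_P(Q)/Q}(t)$. All these operations preserve $D^\Omega$. So for some $Q$ neither $t_Q$ nor $\Defres^P_{N_P(Q)/Q}(v)$ lies in $D^\Omega$. By \cite{CT}, torsion endotrivial classes of cyclic, dihedral and semidihedral groups lie in $D^\Omega$, while for a generalized quaternion group $D/D^\Omega$ has order $2$ and is generated by a module $\eta$ as above.

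\smallskip
For a non-trivial cyclic $p$-subgroup $C$ and a function $f$ we set
\[
 n_C(f):=f(C^p)-f(C),\qquad \Theta_f(C):=|C|f(C)-|C^p|f(C^p),\qquad\Theta_f(1):=f(1).
\]

\begin{lemma}\label{lem linear}
{\rm (a)} If $f\in\CF_\ell(G)$ and $Q\in\scrS_p(G)$, then $|Q|f(Q)=\sum_C\Theta_f(C)$, where $C$ runs through the cyclic subgroups of $Q$. For every invariant integer valued function $h$ on the cyclic $p$-subgroups of $G$, the function $|S|h$ has a unique extension $h^\natural\in\CF_\ell(G)$.

{\rm (b)} The group $\CF(G)/\CF_b(G)$ has rank $r$ and torsion subgroup $\CF_\ell(G)/\CF_b(G)$, which is annihilated by $4$.

{\rm (c)} Let $p$ be odd. Then $f\in\CF_\ell(G)$ lies in $\CF_b(G)$ if and only if all $n_C(f)$ are even. For each non-trivial cyclic $p$-subgroup $C$ there is $f_C\in\CF_\ell(G)$ such that $n_{C'}(f_C)$ equals $|S|$ if $C'$ is conjugate to $C$, and $0$ otherwise. Hence $f_{C_1},\ldots,f_{C_c}$ is an $\FF_2$-basis of $\CF_\ell(G)/\CF_b(G)$.
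\end{lemma}

\begin{proof}
Set $h^\natural(Q):=\frac{|S|}{|Q|}\sum_{C\le Q}\Theta_h(C)$. This function agrees with $|S|h$ on cyclic subgroups. It satisfies (i), because a cyclic subgroup of $L$ lies either in $Q$ or in exactly one of the $p+1$ groups $Z$. Every non-cyclic $p$-group $L$ has an elementary abelian quotient of order $p^2$, so (i) expresses $pf(L)$ through values at proper subgroups. Thus an element of $\CF_\ell(G)$ is determined by its values on cyclic subgroups, and (a) follows. Part (b) holds since $\CF(G)/\CF_\ell(G)$ is torsion-free, of rank $r$ by (a), and $4\CF_\ell(G)\subseteq\CF_b(G)$.

If $p$ is odd, the same recursion shows that a function in $\CF_\ell(G)$ with constant parity on the cyclic subgroups has constant parity. For $f_C$ take $h^\natural$, where $h(C')$ is $-1$ if $C'$ contains a conjugate of $C$, and $0$ otherwise.
\end{proof}

Part (a) of the next proposition is the counterpart for superclass functions of Huang's theorem \cite{Huang} that an $\calF$-stable module with class in $D^\Omega(S)$ has an $\calF$-stable endosplit $p$-permutation resolution. We claim no novelty for it, but include a direct proof.

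\begin{proposition}\label{prop stable}
{\rm (a)} The map $\Psi_S$ induces an isomorphism $\CF(G)/\CF_b(G)\to D^\Omega(S)^\calF$.

{\rm (b)} Let $P$ be a normal $p$-subgroup of a finite group $N$ and let $v\in D^\Omega(P)$ be $N$-stable. Then $v=\Psi_P(f)$ for some $f\in\CF(N)$ which is supported on the proper subgroups of $P$.
\end{proposition}

\begin{proof}
(a) Only surjectivity needs proof. We view $\CF(G)$ as a subgroup of $\CF(S)$. Let $f\in\CF(S)$ be such that $\Psi_S(f)$ is stable. For $g\in G$ put $S_g=S\cap{}^gS$ and define $f_g\in\CF(S_g)$ by $f_g(Q)=f(Q^g)$. By Theorem~\ref{thm class}(a), $f_g-f|_{S_g}\in\CF_b(S_g)$. It suffices to show that $nf\in\CF(G)+\CF_b(S)$ holds for some power $n$ of $p$, and also for some $n$ prime to $p$.

We use the operation $\natural$ for the group $S$. If $p=2$, set $f'=4|S|f-4f^\natural$, which vanishes on cyclic subgroups. If $p$ is odd, let $h(C)\in\{0,1\}$ be the parity of $f(C)-f(1)$ for cyclic $C\le S$. Condition (ii) for $f_g-f|_{S_g}$ shows that $h$ is constant on $G$-classes. Set $f'=|S|(f-f(1))-(f-f(1)-h)^\natural$, which agrees with $|S|h$ on cyclic subgroups. In both cases Lemma~\ref{lem linear} shows that $f'$ is congruent modulo $\CF_b(S)$ to a $p$-power multiple of $f$. So $f'_g-f'|_{S_g}$ is a Borel--Smith function which vanishes on cyclic subgroups. It is therefore zero, and $f'\in\CF(G)$.

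Next define $\tau f\in\CF(G)$ by $(\tau f)(Q)=\sum_{g\in Q\backslash G/S}f(Q^g\cap S)$, and let $Y\in B(S)$ be the class of the $S$-set $G/S$. Then
\[
 \tau f=\sum_{g\in S\backslash G/S}\ind_{S_g}^S(f_g)\equiv\sum_{g\in S\backslash G/S}\ind_{S_g}^S(f|_{S_g})=Y\cdot f\pmod{\CF_b(S)} .
\]
This applies to $\tau f$ in place of $f$ as well, so $Y^j\cdot f\equiv\tau^jf\in\CF(G)$ for all $j\ge1$. Now $\prod_{Q\le S}(Y-|Y^Q|)=0$ in $B(S)$, and all marks $|Y^Q|$ are prime to $p$. The constant term of this equation is the required integer $n$.

(b) The distinct dimension functions of the irreducible real representations of $P$ form a basis of $\CF_b(P)$, by \cite[III.5]{tD}; see also \cite[Section~2]{MM}. So $\CF_b(P)$ is a permutation $\ZZ N$-module and $H^1(N,\CF_b(P))=0$. Hence $v=\Psi_P(f)$ for an $N$-invariant $f\in\CF(P)$. Subtract the constant $f(P)$ and extend by zero.
\end{proof}

\section{The unit attached to a Borel--Smith function}\label{sec BS}

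In this section $p$ is odd. If $x$ normalizes a non-trivial cyclic $p$-group $C$, let $a_C(x)\in\FF_p^\times$ be the scalar by which it acts on $C/C^p$. Then
\[
 \nu(\scrC,x)=\prod_C a_C(x^{l_C}),
\]
where $C$ runs through representatives of the $\langle x\rangle$-orbits on $\scrC$ and $l_C$ is the length of the orbit of $C$. By its definition through monomial matrices, $\nu(\scrC,-)$ is a homomorphism on the stabilizer of $\scrC$. In particular it is trivial on $p$-elements.

Let $x\in N_G(P)$ and $Q=P\langle x_p\rangle$. If $C\le Q$ is cyclic and not contained in $P$, then $C/C^p\cong CP/C^pP$ is a section of $Q/P$, on which $x$ acts trivially. So, for every $x$-stable set $\scrC$ of non-trivial cyclic subgroups of $Q$,
\begin{equation}\label{eqn nu coherent}
 \nu(\scrC,x)=\nu(\{C\in\scrC\mid C\le P\},x).
\end{equation}
This shows that the tuples $\nu_C$ of the introduction belong to $\scrH(G)$.

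\begin{proposition}\label{prop BS}
For $b\in\CF_b(G)$ one has $\omega(b)=\prod_{i=1}^c\nu_{C_i}^{\,n_{C_i}(b)/2}$ in $E(FG)$.
\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed. By Proposition~\ref{prop delta}, Theorem~\ref{thm class}(a) and (\ref{eqn signs}), $\omega(b)$ is an element $(\varphi_P)$ of $\scrH(G)$. If $s\in N_G(P)$ is a $p'$-element, then $\varphi_P(s)$ is the scalar by which $s$ acts on $M_{P\langle s\rangle}(\omega(b))$.

For any finite group $H$ with a normal Sylow $p$-subgroup $P$ and any $b\in\CF_b(H)$, define $\theta_H(b),\mu_H(b)\in\Hom(H,F^\times)$ by
\[
 M_H(\omega_H(b))\cong F_{\theta_H(b)},\qquad \mu_H(b)(x)=\prod_C a_C(x^{l_C})^{n_C(b)/2}.
\]
Here $C$ represents the $\langle x\rangle$-orbits of non-trivial cyclic subgroups of $P$. Both maps are homomorphisms in $b$ and are trivial on constants. It suffices to show that $\rho_H(b):=\theta_H(b)\mu_H(b)^{-1}$ is always trivial.

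\smallskip
{\em Step 1.} Let $H'$ have a normal Sylow $p$-subgroup $P'$, and let $\alpha\colon H'\to H$ satisfy $\alpha(P')=P$. The constituents of $\omega_H(b)$ other than $F_{\theta_H(b)}$ are $p$-permutation modules with no trivial summand on $P$. Their restrictions along $\alpha$ lie in $I(H')$. Thus $\theta_{H'}(\alpha^*b)=\theta_H(b)\circ\alpha$. If $\alpha$ is also injective on $P'$, the same formula holds for $\mu$, and hence for $\rho$.

\smallskip
{\em Step 2.} Let $H=P\langle s\rangle$ with a $p'$-element $s$, and let $Z\le P$ be normal in $H$. Define $\bar b\in\CF_b(H/Z)$ by $\bar b(Q/Z)=b(Q)$. We claim that
\begin{equation}\label{eqn series}
 \rho_H(b)(s)=\rho_{Z\langle s\rangle}(b|_Z)(s)\cdot\rho_{H/Z}(\bar b)(sZ).
\end{equation}
We prove this formula for $\theta$ and for $\mu$ separately.

Write $b=b_1+b_2$ with $b_1(Q)=b(QZ)$. By Step~1, $\theta_H(b_1)(s)=\theta_{H/Z}(\bar b)(sZ)$. The function $b_2$ vanishes on the subgroups containing $Z$, so it is an integral combination of functions $\iota_X$ with $X^Z=\emptyset$. For such $X$, the module $FX$ lies in $I(H)$ and restricts into $I(Z\langle s\rangle)$. So there is a tensor product $M$ of modules $\Delta(X)$ and their duals such that $\omega_H(b_2)\equiv\pm[M]$ modulo $I(H)$ and, after restriction, modulo $I(Z\langle s\rangle)$. Thus $F_{\theta_H(b_2)}$ is a summand of $M$, and its restriction is the only indecomposable summand of $\Res^H_{Z\langle s\rangle}(M)$ of dimension prime to $p$. Hence $\theta_H(b_2)(s)=\theta_{Z\langle s\rangle}(b_2|_Z)(s)$. As $b_2|_Z=b|_Z-b(Z)$, the formula holds for $\theta$.

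For $\mu$ we may subtract a constant and assume that $b=2f$ with $f\in\CF_\ell(H)$. The cyclic subgroups of $Z$ contribute the first factor. Let $L/Z$ be a non-trivial cyclic subgroup of $P/Z$, with maximal subgroup $L_0/Z$ and with $\langle s\rangle$-orbit of length $l$. The cyclic subgroups $C$ with $CZ=L$ are those contained in $L$ but not in $L_0$, and for them $C/C^p\cong L/L_0$. So the cyclic subgroups lying over the orbit of $L/Z$ contribute $a_{L/Z}(s^l)^m$ to $\mu_H(b)(s)$, where $m=\sum_{CZ=L}n_C(f)$. By Lemma~\ref{lem linear}(a) we have, modulo $p-1$,
\[
 m\equiv-\sum_{CZ=L}\Theta_f(C)=|L_0|f(L_0)-|L|f(L)\equiv f(L_0)-f(L)=n_{L/Z}(\bar b)/2 .
\]
These contributions therefore multiply to the second factor.

\smallskip
{\em Step 3.} Let $H=P\langle s\rangle$ with $|P|=p$. Then $\CF_b(H)$ is spanned by the constants and $2\iota_X$, where $X=H/\langle s\rangle$. The module $FX$ is the projective cover of $F$. It is uniserial, with factors afforded by $1,a_P,\ldots,a_P^{p-1}$ from top to bottom. Hence $\Delta(X)=\Omega(F)$ and $\Omega^2(F)\cong F_{a_P}$. So $\theta_H(2\iota_X)=a_P=\mu_H(2\iota_X)$. Together with (\ref{eqn series}), this gives $\rho_{P\langle s\rangle}(b)(s)=1$ whenever $P$ is elementary abelian and $s$ is diagonalizable over $\FF_p$.

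\smallskip
{\em Step 4.} By Steps 1 and 2 it remains to treat $H=P\langle s\rangle$, where $P$ is elementary abelian and $s$ acts irreducibly. By condition (i), a Borel--Smith function on $P$ is determined by its values on $P$ and on the hyperplanes. So $\CF_b(H)$ is spanned by the constants and the functions
\[
 b(Q)=2\,|\{L\in\scrL\mid Q\le L\}|,
\]
where $\scrL$ is an $\langle s\rangle$-orbit of hyperplanes. Fix $\scrL$ and put $m=|\scrL|$, which is prime to $p$. Then $P$ embeds equivariantly into $P^+:=\bigoplus_{L\in\scrL}P/L$, on which $s$ acts by a monomial matrix belonging to an $m$-cycle. Write this cycle as a product of two permutations of order at most $2$. Let $\Gamma$ be generated by their permutation matrices and by all invertible diagonal matrices. Then $\Gamma$ is a $p'$-group, it contains the matrix of $s$, and it is generated by diagonalizable elements.

For $Q\le P^+$ let $b^+(Q)$ be twice the number of coordinate hyperplanes containing $Q$. Then $b^+\in\CF_b(P^+\rtimes\Gamma)$. By Steps 1 and 3, the homomorphism $\rho_{P^+\rtimes\Gamma}(b^+)$ is trivial on the generators of $\Gamma$, and so it is trivial. By Step~1, $\rho_{P^+\rtimes\langle s\rangle}(b^+)(s)=1$. Now $b^+$ restricts to $b$ on $P$ and vanishes on all subgroups containing $P$. Formula (\ref{eqn series}) for $P\trianglelefteq P^+\rtimes\langle s\rangle$ gives $\rho_H(b)(s)=1$.
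\end{proof}

\section{Proof of Theorem A}\label{sec A}

We still assume that $p$ is odd. To define $\beta_G$ we need compatible choices of extensions of endopermutation modules to hypoelementary groups. Proposition~\ref{prop BS} provides them.

\begin{nothing}\label{noth normalized}
Let $H$ be a finite group. Call $f\in\CF(H)$ {\em normalized} if every $n_C(f)$ is congruent to $0$ or $1$ modulo $2(p-1)$. This property is preserved by restriction and conjugation. Adding multiples of the functions $2f_C$ of Lemma~\ref{lem linear}(c) shows that every coset of $\CF_b(H)$ contains a normalized function. By Proposition~\ref{prop BS}, two normalized functions in the same coset have the same image under $\omega_H$.

For $v=\Psi_P(f)\in D(P)$, let $\scrC(v)$ be the set of non-trivial cyclic subgroups $C\le P$ for which $n_C(f)$ is odd. It depends only on $v$. If $x\in N_G(P)$ stabilizes $v_1,v_2\in D(P)$, we set
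\[
 \zeta_{v_1,v_2}(x):=\hat\nu\bigl(\scrC(v_1)\cap\scrC(v_2),x\bigr).
\]
\end{nothing}

\begin{nothing}\label{noth sigma}
In this paragraph we extend scalars to $\tilde F$. Let $Q\in\scrS_p(G)$, let $s\in N_G(Q)$ be a $p'$-element, and put $H=Q\langle s\rangle$. For an $s$-stable $w\in D(Q)$ choose a normalized $f\in\CF(H)$ with $\Psi_Q(f)=w$. This is possible by Theorem~\ref{thm class}(b) and Proposition~\ref{prop stable}. The unit $u_w:=\omega_H(f)$ does not depend on the choice. By Proposition~\ref{prop BS},
\begin{equation}\label{eqn cocycle}
 u_{w_1}u_{w_2}\equiv u_{w_1+w_2}[\tilde F_\lambda]\pmod{J(H)},\quad\text{where }\hat\lambda(s)=\zeta_{w_1,w_2}(s).
\end{equation}
By Lemma~\ref{lem caps}, $M_w:=M_H(u_w)$ extends the indecomposable module in the class $w$. The extensions of that module are the pairwise non-isomorphic modules $M_w\otimes\tilde F_\lambda$ with $\lambda\in\Hom(H/Q,\tilde F^\times)$. For $a$ in the Green ring of a group containing $H$, let $a_{w,\lambda}$ be $\epsilon_H(u_w)$ times the coefficient of $M_w\otimes\tilde F_\lambda$ in the restriction of $a$ to $H$. Set
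\[
 \sigma_{Q,s,w}(a):=\sum_\lambda a_{w,\lambda}\,\hat\lambda(s).
\]
This depends on $s$ only through $sQ$. For $a\in E(FG)$, Lemmas~\ref{lem hypo} and~\ref{lem caps} give
\begin{equation}\label{eqn expansion}
 \res^G_H(a)\equiv\sum_{w,\lambda}a_{w,\lambda}\,u_w[\tilde F_\lambda]\pmod{J(H)} .
\end{equation}
The map $\sigma_{Q,s,w}$ vanishes on $J(H)$. Indeed, a module induced from $H'<H$ has no summand with vertex $Q$ unless $Q\le H'$. In that case it is unchanged by tensoring with a non-trivial character $\lambda$ of $H/H'$, whereas tensoring with $\lambda$ multiplies $\sigma_{Q,s,w}$ by $\hat\lambda(s)\ne1$.

For $a\in E(FG)$, $v\in D(P)$ and $x\in N_G(P,v)$ we now define
\[
 \beta_G(a)_{P,v}(xP):=\sum_w\sigma_{Q,x_{p'},w}(a),
\]
with $Q$ and $w$ as in (C$'$). This is a $G$-fixed tuple of class functions, almost all of them zero. It satisfies (C$'$) by construction.
\end{nothing}

\begin{lemma}\label{lem span}
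The group $E(FG)$ is spanned by the elements $\ind_L^G(\omega_L(f)\,t)$ with $L\le G$, with $f\in\CF(L)$ normalized, and with $t\in T(FL)$.
\end{lemma}

\begin{proof}
Since $\omega_L(\CF_b(L))\subseteq T(FL)$, we need not insist that $f$ be normalized. Let $M$ be an indecomposable $FG$-module with vertex $P$ and endopermutation source $V$. We use induction on $|P|$, and we write $\equiv$ for congruence modulo modules with vertices of smaller order. Let $L$ be the stabilizer of $V$ in $N_G(P)$. By the Green correspondence and Clifford theory, $[M]\equiv[\Ind_L^G(M_0)]$ for a summand $M_0$ of $\Ind_P^L(V)$.

The class $v\in D(P)$ of $\tilde F\otimes V$ is $L$-stable. Choose $f\in\CF(L)$ for $v$ as in Proposition~\ref{prop stable}(b). It is an integral combination of the $\iota_{L/Q}$ with $Q<P$. So $\omega_L(-f)\equiv\pm[Y]$, where $Y$ is a tensor product of modules $\Delta(L/Q)$ and their duals whose restriction to $P$ has class $-v$. The module $\Res^L_P(Y\otimes M_0)$ is a multiple of $\Res^L_P(Y)\otimes V$. This has class $0$, so it is a permutation module by \ref{noth Dade}(a) and \ref{noth prel}(b). Hence $t:=[Y\otimes M_0]$ lies in $T(FL)$, and $[M_0]\equiv\pm\omega_L(f)\,t$. Inducing to $G$ completes the induction step.
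\end{proof}

\begin{proof}[Proof of Theorem A]
{\em The components are virtual characters.} Let $f\in\CF(G)$ be normalized and let $t\in T(FG)$. Then $\sigma_{Q,s,w}(\omega(f)t)$ equals $\beta_G^T(t)_Q(sQ)$ if $w=\Psi_Q(f)$, and $0$ otherwise. As $\beta^T_G(t)$ satisfies (C), we obtain
\begin{equation}\label{eqn beta unit}
 \beta_G(\omega(f)t)_{P,v}=\begin{cases}\beta^T_G(t)_P&\text{if }v=\Psi_P(f),\\0&\text{otherwise.}\end{cases}
\end{equation}
For $f=0$ this says that $\beta_G$ extends $\beta_G^T$. Next let $L\le G$ and $a\in E(FL)$. Since the maps $\sigma$ vanish on modules induced from proper subgroups of $P\langle x\rangle$, the Mackey formula gives
\[
 \beta_G(\ind_L^Ga)_{P,v}(xP)=\sum_{gL\in(G/L)^{P\langle x\rangle}}\beta_{{}^gL}({}^ga)_{P,v}(xP).
\]
With $N=N_G(P,v)$, this means that
\begin{equation}\label{eqn beta ind}
 \beta_G(\ind_L^Ga)_{P,v}=\sum_{gL\in N\backslash(G/L)^P}\ind_{(N\cap{}^gL)/P}^{N/P}\bigl(\beta_{{}^gL}({}^ga)_{P,v}\bigr).
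\end{equation}
By Lemma~\ref{lem span}, (\ref{eqn beta unit}) and (\ref{eqn beta ind}), the map $\beta_G$ has the stated codomain.

\smallskip
{\em Products.} By (\ref{eqn cocycle}) and (\ref{eqn expansion}),
\[
 \sigma_{Q,s,w}(aa')=\sum_{w_1+w_2=w}\zeta_{w_1,w_2}(s)\,\sigma_{Q,s,w_1}(a)\,\sigma_{Q,s,w_2}(a'),
\]
with $s$-stable $w_1$ and $w_2$. Let $Q=P\langle x_p\rangle$ and $s=x_{p'}$, and let $v_i$ be the restriction of $w_i$ to $P$. Then $\zeta_{w_1,w_2}(s)=\zeta_{v_1,v_2}(x)$ by (\ref{eqn nu coherent}). Summing over $w$ yields (\ref{eqn product}).

\smallskip
{\em Injectivity.} Let $\beta_G(a)=0$, and let $H\le G$ be hypoelementary with Sylow $p$-subgroup $Q$. For each $w$, the virtual character $\sum_\lambda a_{w,\lambda}\hat\lambda$ vanishes on all generators of $H/Q$. It is therefore annihilated by the idempotent $e_{H/Q}$ from the proof of Lemma~\ref{lem detection}, and so it is a rational combination of characters induced from proper subgroups. By (\ref{eqn expansion}), $\res^G_H(a)\in J(H)$. Lemma~\ref{lem detection} and \ref{noth prel}(b) give $a=0$.

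\smallskip
{\em The image.} We use descending induction, as in \cite[Section~3]{BC}. Let $\chi\ne0$ satisfy (C$'$). Choose $(P,v)$ with $\chi_{P,v}\ne0$ and $|P|$ maximal, and set $N=N_G(P,v)$. By (C$'$), $\chi_{P,v}$ vanishes on the $p$-singular elements of $N/P$. So it is the character of a virtual projective $\calO[N/P]$-module, see \cite[2.1(d)]{BC}. Inflation and reduction give $t\in T(FN)$ with $\beta^T_N(t)_P=\chi_{P,v}$ and $\beta^T_N(t)_{P'}=0$ for $P'\not\le P$. By Proposition~\ref{prop stable}(b) and \ref{noth normalized} there is a normalized $f\in\CF(N)$ with $\Psi_P(f)=v$. Set $a:=\ind_N^G(\omega_N(f)t)$.

By (\ref{eqn beta unit}) and (\ref{eqn beta ind}) we have $\beta_G(a)_{P,v}=\chi_{P,v}$, while $\beta_G(a)_{P',v'}=0$ whenever $|P'|\ge|P|$ and $(P',v')$ is not conjugate to $(P,v)$. Replace $\chi$ by $\chi-\beta_G(a)$. As all tuples have finite support, finitely many such steps lead to the zero tuple.
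\end{proof}

\begin{remark}\label{rem p=2}
The component of $\beta_G$ at the trivial subgroup is a ring homomorphism $E(FG)\to R(KG)$ which extends the character map of $T(FG)$. No such homomorphism exists if $p=2$ and $G=\langle g\rangle$ has order $4$. Let $V_i$ be the indecomposable module of dimension $i$. Then $V_3=\Omega(F)$ is an endopermutation module, $V_1$, $V_2$ and $V_4$ are permutation modules, and
\[
 [V_3][V_4]=3[V_4],\qquad[V_3][V_2]=[V_2]+[V_4],\qquad[V_3]^2=[V_1]+2[V_4].
\]
The image $\chi$ of $[V_3]$ would satisfy $\chi(1)=3$, $\chi(g^2)=1$ and $\chi(g)=\chi(g^{-1})=\pm1$. Its inner product with the trivial character would be $(4\pm2)/4$, which is not an integer.
\end{remark}

\section{The orthogonal unit group of $E(kG)$}\label{sec units}

We first show that the exotic elements of the Dade group do not come from units.

\begin{proposition}\label{prop exotic}
If $P$ is a $p$-group and $u\in\OO(E(FP))$, then $\delta_P(u)\in D^\Omega(P)$.
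\end{proposition}

\begin{proof}
We may assume that $F$ is algebraically closed and that $p=2$. Suppose that $v:=\delta_P(u)\notin D^\Omega(P)$, and choose $L/Q$, $q$ and $\eta$ as in Theorem~\ref{thm class}(c). Restricting $u$, we may assume that $L=P$. Multiplying $u$ by the inflation of a unit $\omega_{P/Q}(f)$, we may assume that the deflation of $v$ to $P/Q$ is $[\eta]$. Let $Z/Q$ be the subgroup of order $2$ of $P/Q$.

For $H\le P$ let $V_H=M_H(u)$ be the indecomposable module in the class $\res^P_H(v)$, and put $V=V_P$. For $a\in E(FP)$ let $m_H(a)$ be the coefficient of $V_H$ in $\res^P_H(a)$. Let $E_v$ be the span of the elements $[\Ind_H^P(V_H)]$, $H\le P$. We claim that
\begin{equation}\label{eqn quaternion}
 m_Q(a)\,m_Z(V)\equiv m_Z(a)\,m_Q(V)\pmod q\quad\text{for all $a\in E_v$.}
\end{equation}
By \ref{noth Dade}(a), $\Res^P_H(V)$ is the direct sum of an odd number $m_H(V)$ of copies of $V_H$ and of modules $\Ind_{H'}^H(V_{H'})$ with $H'<H$. So the elements $[V][FX]$, for $P$-sets $X$, span a subgroup of odd index in $E_v$, and it suffices to consider these. We have $m_H([V][FX])=m_H(V)|X^H|$. Every non-trivial subgroup of $P/Q$ contains $Z/Q$, so $P/Q$ acts freely on $X^Q\smallsetminus X^Z$. Thus $|X^Q|\equiv|X^Z|\pmod q$, which proves (\ref{eqn quaternion}). This argument applies to any class $v$, whether or not it comes from a unit.

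Next we show that $u\in E_v$. Otherwise, choose a constituent $\Ind_H^P(W)$ of $u$ with vertex $H$ and source $W\not\cong V_H$, with $|H|$ maximal. By the Mackey formula, no other constituent of $u$ has $W$ as a summand of its restriction to $H$. So $W$ is a constituent of $\res^P_H(u)$ of odd dimension, contrary to \ref{noth Dade}(c). As $m_Q(u)$ and $m_Z(u)$ are signs, (\ref{eqn quaternion}) now gives
\[
 m_Q(V)\equiv\pm m_Z(V)\pmod q .
\]

The deflation of $v$ is the class of the capped $F[P/Q]$-module $V'$ for which $\End_F(V')$ is the Brauer quotient $\End_F(V)(Q)$. The dimension of $\End_F(V)(H)$ is $m_H(V)^2$. Hence $V'$ has dimension $m_Q(V)$, and the cap of its restriction to $Z/Q$ has multiplicity $m_Z(V)$. For the endotrivial module $\eta$ the latter multiplicity is $1$. We apply (\ref{eqn quaternion}) to the group $P/Q$, its trivial subgroup, the class $[\eta]$ and $a=[V']$. This gives $m_Q(V)\equiv m_Z(V)\dim\eta\pmod q$. Since $m_Z(V)$ is odd, $\dim\eta\equiv\pm1\pmod q$. This contradicts $\dim\eta=q/2\pm1$, as $q\ge8$.
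\end{proof}

\begin{proof}[Proof of Theorem B]
(a) By Propositions~\ref{prop delta} and~\ref{prop exotic}, the map $\delta$ has kernel $\OO(T(FG))$ and takes values in $D^\Omega(S)^\calF$. By Proposition~\ref{prop stable}(a), already $\delta\circ\omega$ maps onto this group. This proves exactness and the assertion on generators. The rank is given by Lemma~\ref{lem linear}(b).

Let $u\in E(FG)$ satisfy $u^n=1$ and put $z=uu^\circ$. We may assume that $F$ is algebraically closed. Let $H\le G$ be hypoelementary. For the form in \ref{noth Dade}(b), multiplication by $z^j=u^j(u^j)^\circ$ on $A(FH)/I(H)$ is positive semidefinite. So multiplication by $1+z+\cdots+z^{n-1}$ is injective. As it annihilates $z-1$, we have $\res^G_H(z-1)\in I(H)\cap E(FH)$. This group is contained in $J(H)$ by Lemma~\ref{lem hypo}. Lemma~\ref{lem detection} gives $z=1$.

\smallskip
(b) The character of $u\in\OO(E(\calO G))$ has norm $1$ and degree $\pm1$. So it equals $\pm\lambda$ for some $\lambda\in\Hom(G,\calO^\times)$. Let $\bar u$ be the reduction of $u$, and consider the homomorphism
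\[
 \OO(E(\calO G))\to\Hom(G,\calO^\times)_p\times\OO(E(FG)),\qquad u\mapsto(\lambda_p,\bar u).
\]
It sends $[\calO_\lambda]$ to $(\lambda,1)$ if $\lambda$ has $p$-power order. The units $\omega_X$ and the elements of $\OO(T(FG))$ lift to orthogonal units over $\calO$. So the map is surjective by (a).

Let $u$ lie in its kernel, and extend scalars to $\tilde\calO$. For $P\in\scrS_p(G)$, the reduction of $M_P(u)$ is indecomposable, and all other constituents of $\res^G_P(u)$ are induced from proper subgroups. As $\bar u=1$, we get $\epsilon_P(u)=1$ and $M_P(u)\cong\tilde\calO_{\psi_P}$ for a linear character $\psi_P$. For $x\in P$, Proposition~\ref{prop delta} gives $\psi_P(x)=\psi_{\langle x\rangle}(x)$. This is the character value of $u$ at $x$, since characters induced from proper subgroups of $\langle x\rangle$ vanish at $x$. So $\psi_P(x)=\lambda_p(x)=1$. By Proposition~\ref{prop delta}, $u\in T(\calO G)$, and now $\bar u=1$ implies $u=1$.
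\end{proof}

\begin{corollary}
The linear source ring $L(\calO G)$, spanned by the indecomposable lattices with sources of rank one, satisfies $\OO(L(\calO G))=\Hom(G,\calO^\times)_p\times\OO(T(\calO G))$.
\end{corollary}

\begin{proof}
The reduction of an element of $L(\calO G)$ lies in $T(FG)$. Now use the isomorphism in the proof of Theorem~B(b).
\end{proof}

\begin{proof}[Proof of Theorem C]
(a) The signs $\epsilon_P$, $P\in\scrS_p(G)$, define a homomorphism from $\OO(E(FG))$ to an elementary abelian $2$-group. By \ref{noth Dade}(c), it is trivial on $\scrH(G)$ and injective on the factor $B(\calF)^\times$ of (\ref{eqn BC}). Composing it with a projection onto the image of this factor gives a decomposition $\OO(E(FG))=B(\calF)^\times\times U$ with $\scrH(G)\le U$. By Theorem~B, $U/\scrH(G)\cong D^\Omega(S)^\calF$. The group $\scrH(G)$ has odd order, and the torsion subgroup of $D^\Omega(S)^\calF$ is a $2$-group by Lemma~\ref{lem linear}(b). So this extension of finitely generated abelian groups splits.

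\smallskip
(b) For odd $p$ one has $B(\calF)^\times=\{\pm1\}$, see \cite[Section~1]{BC}. Let $U$ be the group of orthogonal units of dimension $1$, so that $\OO(E(FG))=\{\pm1\}\times U$. The group $U$ contains $\scrH(G)$ and the image of $\omega$, and $U/\scrH(G)\cong\CF(G)/\CF_b(G)$. By Lemma~\ref{lem linear}, its torsion subgroup has order $2^c|\scrH(G)|$ and is generated by $\scrH(G)$ and the units $y_i:=\omega(f_{C_i})$. Since $|S|\equiv1\pmod{p-1}$, Proposition~\ref{prop BS} gives
\[
 y_i^2=\omega(2f_{C_i})=\nu_{C_i}^{|S|}=\nu_{C_i}.
\]
Comparing orders shows that the torsion subgroup of $U$ is $\widehat\scrH(G)$.

The elements $\delta(y_i)$ are an $\FF_2$-basis of the torsion subgroup of $D^\Omega(S)^\calF$. So (\ref{eqn ses}) splits if and only if every $\nu_C$ is a square in $\scrH(G)$. Suppose that no element of order $p$ is conjugate to its inverse. Then each of the cyclic groups $N_G(C)/C_G(C)$ has odd order. So each $\nu_C$ has odd order and is a square.

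Conversely, suppose that $g\in G$ inverts a subgroup $C$ of order $p$, and that $\nu_C=\varphi^2$ with $\varphi\in\scrH(G)$. The component $\varphi_1$ at the trivial subgroup satisfies $\varphi_1^2=1$. Dividing $\varphi$ by the tuple of restrictions of $\varphi_1$, we may assume that $\varphi_1=1$. Then $\varphi_C$ is trivial on $C_G(C)$, by the proof of \cite[Proposition~4.6]{BC}. The $C$-component of $\nu_C$ is $a_C$, so $-1=a_C(g)=\varphi_C(g^2)=1$, a contradiction.
\end{proof}

\section{The Green ring}\label{sec Green}

\begin{proposition}\label{prop cyclic}
If $S$ is cyclic, then $\OO(A(FG))=\OO(E(FG))$. If $P$ is cyclic of order $p^n$, then $\OO(A(FP))$ is elementary abelian of order $2^{n+1}$.
\end{proposition}

\begin{proof}
First let $P$ be cyclic of order $p^n$. Its Green ring does not depend on $F$. Let $V_i$ be the indecomposable $FP$-module of dimension $i$, put $V_0=0$, and set $d_i:=[V_i]-[V_{i-1}]$ for $1\le i\le p^n$. We use the form $([M],[N])=\dim\Hom_{FP}(M,N)$ of Benson and Parker \cite{BP}. Since $([V_i],[V_j])=\min(i,j)$, the $d_i$ are an orthonormal basis of $A(FP)$. An orthogonal unit $u$ satisfies $(u,u)=(1,uu^\circ)=1$, so $u=\pm d_i$ for some $i$.

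By \ref{noth Dade}(c), one of $i$ and $i-1$ is divisible by $p$. If $n\ge1$, the restriction of $d_i$ to the maximal subgroup is $d_j$ with $j=\lceil i/p\rceil$, and then $i\in\{p(j-1)+1,\,pj\}$. By induction, $|\OO(A(FP))|\le2^{n+1}$. On the other hand, the signs $\epsilon_Q$, $Q\le P$, map the units $\pm\omega(f)$ onto $\{\pm1\}^{n+1}$, by (\ref{eqn signs}). Hence $\OO(A(FP))=\OO(E(FP))\cong\{\pm1\}^{n+1}$.

Now let $S$ be cyclic and let $u\in\OO(A(FG))$. By the first part, every $M_P(u)$ is an endopermutation module. By Lemmas~\ref{lem caps} and~\ref{lem detection}, the scalar extension of $u$ lies in $E(\tilde FG)$. By Theorem~B over $\tilde F$, there is $f\in\CF(G)$ such that the scalar extension of $u\,\omega(-f)$ lies in $T(\tilde FG)$. By \ref{noth prel}(b), $u\,\omega(-f)\in T(FG)$, and so $u\in E(FG)$.
\end{proof}

\begin{proposition}\label{prop noncyclic}
If $S$ is not cyclic, then $\OO(A(FG))$ is not finitely generated.
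\end{proposition}

\begin{proof}
If $G$ has $p$-rank $1$, then $S$ is generalized quaternion. By the Brauer--Suzuki theorem \cite{BS}, $G/O_{2'}(G)$ then has a central involution, so $G$ has a quotient of $2$-rank $2$. Inflation is injective on Green rings, and subgroups of finitely generated abelian groups are finitely generated. We may therefore assume that $G$ has $p$-rank at least $2$.

We use support varieties, see \cite[Chapter~5]{Benson}. By Quillen's theorem, $\mathrm{Proj}\,H^*(G,F)$ has positive dimension, so it has infinitely many closed points. Each of them is the support of a tensor product of Carlson modules. By the tensor product theorem we obtain non-projective $FG$-modules $U_1,U_2,\ldots$ such that $U_i\otimes U_j$ is projective for $i\ne j$.

Let $\omega_i:=\omega_{U_i}$ be the units of Lemma~\ref{lem omega}. The module $\Omega^m(U_j)$ is $U_j$-projective, and its tensor product with $U_i\otimes U_i^\circ$ is projective for $i\ne j$. So, modulo projective modules,
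\[
 \omega_j[\Omega^m(U_j)]\equiv[\Omega^m(U_j)],\qquad\omega_i[\Omega^m(U_j)]\equiv-[\Omega^{m+1}(U_j)]\quad(i\ne j).
\]
Thus a finite product $\prod_i\omega_i^{n_i}$ sends $[U_j]$ to $(-1)^m[\Omega^m(U_j)]$, where $m=\sum_{i\ne j}n_i$. If the product is $1$, then $\sum_{i\ne j}n_i$ is even for every $j$. Taking $j$ large shows that $\sum_in_i$ is even, and then every $n_j$ is even. So the group generated by the $\omega_i$ maps onto an infinite elementary abelian $2$-group.
\end{proof}

As $\OO(E(FG))$ is finitely generated, these two propositions prove Theorem~D, apart from the explicit isomorphism in (a). That is Proposition~\ref{prop ex cyclic} below.

\section{Examples}\label{sec examples}

\begin{proposition}\label{prop ex nilpotent}
If $G$ is $p$-nilpotent, then
\[
 \OO(E(FG))\cong B(S)^\times\times\Hom(G,F^\times)\times D^\Omega(S).
\]
\end{proposition}

\begin{proof}
Here $\calF=\calF_S(S)$, so every element of $D^\Omega(S)$ is stable. If $p$ is odd, no element of order $p$ is conjugate to its inverse. So (\ref{eqn ses}) splits for every $p$, by Theorem~C. The group $\OO(T(FG))$ is given by \cite[Proposition~6.3]{BC}.
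\end{proof}

\begin{proposition}\label{prop ex cyclic}
If $S$ is cyclic of order $p^n$ and $e=[N_G(S):C_G(S)]$, then
\[
 \OO(E(FG))\cong\{\pm1\}\times\Hom(G,F^\times)\times(\ZZ/2e\ZZ)^n .
\]
\end{proposition}

\begin{proof}
If $p=2$, then $G$ is $2$-nilpotent and $e=1$. Proposition~\ref{prop ex nilpotent} gives $\OO(E(FG))\cong\Hom(G,F^\times)\times\OO(E(FS))$, and Proposition~\ref{prop cyclic} applies.

Let $p$ be odd and let $C_1<\cdots<C_n$ be the non-trivial subgroups of $S$. As $N_G(S)$ controls fusion, each group $N_G(C_j)/C_G(C_j)$ is cyclic of order $e$, and $a_{C_j}$ generates its character group. By \cite[Proposition~4.6]{BC}, $\scrH(G)=\Hom(G,F^\times)\times\scrH_0$, where the group $\scrH_0$ of tuples with $\varphi_1=1$ embeds into $\prod_j\langle a_{C_j}\rangle$. The $C_j$-component of $\nu_{C_i}\in\scrH_0$ is $a_{C_j}$ for $j\ge i$ and is trivial for $j<i$. So $\scrH_0$ is a free $\ZZ/e\ZZ$-module with basis $\nu_{C_1},\ldots,\nu_{C_n}$. Theorem~C(b) with $r=0$ gives the result.
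\end{proof}

For instance, if $G$ is the symmetric group of degree $3$ and $p=3$, then $\OO(T(FG))\cong(\ZZ/2\ZZ)^3$, whereas $\OO(A(FG))\cong(\ZZ/2\ZZ)^2\times\ZZ/4\ZZ$.

\end{document}
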